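\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\symdif}{\,\Delta\,}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bz}{{\mathbf z}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Dist}{\operatorname{Distance}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title{A short proof of the sharpened Riesz-Sobolev inequality}
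\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Christ proved that the deficit in the Riesz-Sobolev inequality controls the squared distance from a strictly admissible triple of sets to the maximizing triples of ellipsoids. We give a short proof of this theorem in all dimensions. It uses the first variation as a measure of distance, and writes the second variation as an explicit sum of squares.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The inequality and its stability}
For a measurable set $E\subset\R^d$ of finite Lebesgue measure $|E|$, write $E^\star$ for the closed ball about the origin with the same measure. Riesz \cite{riesz} and Sobolev \cite{sobolev} showed that every triple $\bE=(E_1,E_2,E_3)$ of such sets satisfies
\begin{equation}\label{eq:RS}
\int_{E_3}\one_{E_1}*\one_{E_2}\le\int_{E_3^\star}\one_{E_1^\star}*\one_{E_2^\star}.
\end{equation}
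The cases of equality were found by Burchard \cite{burchard}. When the radii of the three balls are the sides of a nondegenerate triangle, they are, up to null sets, the triples of ellipsoids
\begin{equation}\label{eq:orbit}
\big(\psi(E_j^\star)+v_j\big)_{1\le j\le3},\qquad
\psi\text{ linear},\quad|\det\psi|=1,\quad v_3=v_1+v_2.
\end{equation}
Two definitions make the hypothesis and the conclusion quantitative.

\begin{definition}
Let $\rho>0$. We call $\bE$ \emph{$\rho$--strictly admissible} if the radii $r_j$ of the balls $E_j^\star$ are positive, $\min_jr_j\ge\rho\max_jr_j$, and $r_k\le(1-\rho)(r_i+r_j)$ whenever $\{i,j,k\}=\{1,2,3\}$.
\end{definition}

\begin{definition}
$\Dist(\bE,\cO(\bE^\star))$ is the infimum of $\max_j|E_j\symdif F_j|$ over the triples $(F_1,F_2,F_3)$ of the form \eqref{eq:orbit}.
\end{definition}

The purpose of this paper is to give a simpler proof of the main theorem of \cite{christ}.

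\begin{theorem}[Christ]\label{thm:main}
Let $d\ge1$ and $\rho>0$. There is a constant $c=c(d,\rho)>0$ such that
\begin{equation}\label{eq:main}
\int_{E_3}\one_{E_1}*\one_{E_2}\le\int_{E_3^\star}\one_{E_1^\star}*\one_{E_2^\star}
-c\,\Dist(\bE,\cO(\bE^\star))^2
\end{equation}
whenever $\bE$ is a $\rho$--strictly admissible triple of measurable subsets of $\R^d$.
\end{theorem}

Christ had earlier treated $d=1$ by additive combinatorics \cite{christ1}, and had obtained stability with an unspecified modulus for $d>1$ \cite{christ2}. The method of \cite{christ} was extended to other multilinear forms by Christ and O'Neill \cite{christoneill}. Frank and Lieb \cite{franklieb} gave a version with computable constants for the case in which two sets coincide and the third is a ball. We know of no other method that gives Theorem~\ref{thm:main} in full.

\subsection{The method}
We retain the outline of \cite{christ}. A monotone deformation reduces the problem to triples near balls. The functional is then expanded, integration along rays produces a quadratic form on the sphere, and this form is decomposed in spherical harmonics. Two changes remove most of the work in carrying this out.

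The first concerns the spectral gap. In \cite[\S\S7, 8, 10]{christ} it is obtained indirectly. Sets are built from spherical harmonics and sliced by lines, and one-dimensional stability is combined with algebraic lemmas and compactness. Frank and Lieb use the Funk-Hecke formula instead. They point out \cite[Remark~7]{franklieb} that for three sets this gives the entries of a $3\times3$ matrix in each degree, whose eigenvalues remain to be understood. We also begin with Funk-Hecke, and find that this matrix is a Gram matrix. The gap then follows for all degrees $n\ge3$ from a single $3\times3$ Vandermonde determinant.

The second is to measure distance by the first variation $\cL$ of the functional, a weighted measure of the symmetric difference. Since $\cL$ is differentiable along the symmetry group, minimizing it yields orthogonality relations, as in the work of Bianchi and Egnell \cite{bianchiegnell}. This replaces the balancing by the implicit function theorem in \cite[\S9]{christ}. Since $\cL$ also controls the part of the perturbation that lies away from the spheres, that part can be discarded as an error term, and the modification of the sets in \cite[\S5]{christ} is not needed. A related splitting of the deficit into first and second variations is used for Riesz potentials by Burchard and Chambers \cite{burchardchambers}.

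The deformation is the classical one of Rogers \cite{rogers} and of Brascamp, Lieb, and Luttinger \cite{BLL}, and we need it only for polyhedra. The only results quoted without proof are standard facts about spherical harmonics, stated in \S\ref{sec:spectral}. Neither \eqref{eq:RS} nor Burchard's theorem is used, and no constant is obtained by compactness. The argument in fact determines the deficit up to constant factors; see Theorem~\ref{thm:twosided}.

\section{Notation and a weighted reformulation}

Throughout, $c,C$ and the constants implicit in $O(\cdot)$ are positive and depend only on $d$ and $\rho$. When $i,j,k$ occur together, $\{i,j,k\}=\{1,2,3\}$. Sets that differ by a null set are identified. Put
\[
\cT(f_1,f_2,f_3)=\iint f_1(x)f_2(y)f_3(-x-y)\,dx\,dy
\]
and $\cT(\bE)=\cT(\one_{E_1},\one_{E_2},\one_{E_3})$. This form is symmetric in its three arguments, and
\begin{equation}\label{eq:trivial}
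|\cT(f_1,f_2,f_3)|\le\norm{f_i}_1\norm{f_j}_1\norm{f_k}_\infty.
\end{equation}
Let $G$ be the group of triples $g=(g_1,g_2,g_3)$ of affine maps $g_j(x)=\psi x+v_j$ with $|\det\psi|=1$ and $v_1+v_2+v_3=0$. It acts by $g\bE=(g_jE_j)_j$ and preserves $\cT$. Write $B_j=E_j^\star$ and $\bB=(B_1,B_2,B_3)$. After $E_3$ is replaced by $-E_3$, inequality \eqref{eq:main} reads
\begin{equation}\label{eq:goal}
\cD(\bE):=\cT(\bB)-\cT(\bE)\ge c\inf_{g\in G}\max_j|g_jE_j\symdif B_j|^2.
\end{equation}

Both sides scale alike under dilation, so we fix $\bB$ with $\max_jr_j=1$. Then $\rho\le r_j\le1$, $r_i+r_j-r_k\ge\rho$, and $c\le\cT(\bB)\le C$. Let $\cX$ be the space of all triples with $|E_j|=|B_j|$, with the metric $\sum_j|E_j\symdif E_j'|$.

The radii are the sides of a triangle, so there are complex numbers $\zeta_j$ of modulus one with
\begin{equation}\label{eq:triangle}
r_1\zeta_1+r_2\zeta_2+r_3\zeta_3=0.
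\end{equation}
Set $\tau_k=\re(\zeta_i\bar\zeta_j)$, so that $r_k^2=r_i^2+r_j^2+2r_ir_j\tau_k$. Let $\kappa$ be the volume of the unit ball of $\R^{d-1}$, with $\kappa=1$ if $d=1$, and put
\begin{equation}\label{eq:beta}
\alpha=r_ir_j(1-\tau_k^2)^{1/2},\qquad\beta=\kappa\alpha^{d-1}.
\end{equation}
The number $\alpha$ is twice the area of the triangle, so it does not depend on $k$. Heron's formula gives $\alpha\ge c$. Hence $c\le\beta\le C$ and $|\tau_k|\le1-c$.

Let $K_k=\one_{B_i}*\one_{B_j}$. This function is radial, and $K_k(t)$ denotes its value on $|x|=t$.

\begin{lemma}\label{lem:kernel}
$K_k(t)$ is nonincreasing, vanishes for $t\ge2$, and has Lipschitz constant at most $C$. For $|t-r_k|\le\rho/2$,
\begin{equation}\label{eq:Kprime}
K_k'(t)\le-c\qquad\text{and}\qquad t^{d-1}K_k'(t)=-\beta+O(|t-r_k|).
\end{equation}
\end{lemma}

\begin{proof}
$K_k(t)$ is the volume of the intersection of balls of radii $r_i,r_j$ whose centers are at distance $t$. It is continuous, constant for $t\le|r_i-r_j|$, and zero for $t\ge r_i+r_j$. In between, the intersection consists of two caps with a common base, whose heights add up to $r_i+r_j-t$. The base has radius $\alpha_k(t)/t\le1$, where $\alpha_k(t)$ is twice the area of the triangle with sides $r_i,r_j,t$. The derivative of the volume of a cap with respect to its height is the area of its base, so $K_k'(t)=-\kappa(\alpha_k(t)/t)^{d-1}$. Finally $\alpha_k(r_k)=\alpha$, and Heron's formula gives $\alpha_k\ge c$ and $|\alpha_k'|\le C$ for $|t-r_k|\le\rho/2$.
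\end{proof}

\begin{definition}
For $\bE\in\cX$, let
\[
\cL(\bE)=\sum_{k=1}^3\Big(\int_{B_k}K_k-\int_{E_k}K_k\Big),
\qquad
\Lambda(\bE)=\inf_{g\in G}\cL(g\bE).
\]
\end{definition}

Since $|E_k|=|B_k|$, we may subtract the constant $K_k(r_k)$ from $K_k$ here. By monotonicity of $K_k$ this gives, term by term,
\begin{equation}\label{eq:weighted}
\cL(\bE)=\sum_{k=1}^3\int_{E_k\symdif B_k}|K_k(x)-K_k(r_k)|\,dx.
\end{equation}
In particular $0\le\Lambda\le C$. Both $\cD$ and $\Lambda$ are $G$-invariant. Both are Lipschitz on $\cX$, by \eqref{eq:trivial} and the boundedness of $K_k$. Denote by $A_k(\eps)$ the annulus $\{x:\big||x|-r_k\big|\le\eps\}$.

\begin{lemma}\label{lem:mass}
For $\bE\in\cX$ and $0<\eps\le\rho/2$,
\[
|(E_k\symdif B_k)\setminus A_k(\eps)|\le C\eps^{-1}\cL(\bE)
\qquad\text{and}\qquad
|E_k\symdif B_k|^2\le C\cL(\bE).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:kernel}, the integrand in \eqref{eq:weighted} is at least $c\eps$ outside $A_k(\eps)$. This gives the first inequality. For the second, apply the first with $\eps=c|E_k\symdif B_k|$, where $c$ is so small that $\eps\le\rho/2$ and $|A_k(\eps)|\le\frac12|E_k\symdif B_k|$.
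\end{proof}

Applying the second inequality to each $g\bE$, we see that \eqref{eq:goal}, and with it Theorem~\ref{thm:main}, follows from the lower bound in the next statement.

\begin{theorem}\label{thm:twosided}
$c\Lambda(\bE)\le\cD(\bE)\le C\Lambda(\bE)$ for all $\bE\in\cX$.
\end{theorem}

The upper bound is immediate. With $f_k=\one_{E_k}-\one_{B_k}$, trilinearity gives
\begin{equation}\label{eq:expansion}
\cD(\bE)=\cL(\bE)-\cR(\mathbf f),\qquad
\cR(\mathbf f)=\sum_{k=1}^3\cT(f_i,f_j,\one_{B_k})+\cT(f_1,f_2,f_3).
\end{equation}
By \eqref{eq:trivial} and Lemma~\ref{lem:mass}, $|\cR(\mathbf f)|\le C\cL(\bE)$. Thus $\cD(\bE)=\cD(g\bE)\le C\cL(g\bE)$ for every $g\in G$. The rest of the paper proves the lower bound.

\section{A deformation of polyhedra}

By a polyhedron we mean a finite union of compact convex polytopes. The arguments of this section are classical \cite{rogers}, \cite{BLL}.

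\begin{proposition}\label{prop:path}
Let $\bE\in\cX$ be a triple of polyhedra, and let $\delta>0$. There is a continuous path in $\cX$, consisting of triples of bounded sets, that starts at $\bE$, ends within distance $\delta$ of $\bB$, and along which $\cT$ is nondecreasing.
\end{proposition}

\begin{proof}
First let $F\subset\R$ be a finite union of compact intervals. For $0\le t\le1$, translate each component so that its center is a constant multiple of $1-t$. When components touch, fuse them and continue by the same rule. After finitely many fusions this reaches $F^\star$ at $t=1$. The deformation is continuous, preserves measure, and does not leave any interval $[-R,R]$ that contains $F$.

For intervals $I_j$ with centers $x_j$, the value of $\cT(I_1,I_2,I_3)$ is that of $\one_{I_1^\star}*\one_{I_2^\star}*\one_{I_3^\star}$ at $x_1+x_2+x_3$. This is a nonincreasing function of $|x_1+x_2+x_3|$. Summing over triples of components between consecutive fusions shows that $\cT$ is nondecreasing when three sets are deformed simultaneously.

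In $\R^d$, choose a unit vector $e$, and deform the sections of each $E_j$ in this way on all lines $\ell=x'+\R e$ with $x'\perp e$. The resulting sets are measurable, because the endpoints at time $t$ are Borel functions of the initial endpoints. By dominated convergence they form a continuous path in $\cX$. By Fubini's theorem $\cT$ is nondecreasing along it. The path ends at the Steiner symmetrizations $E_j^\dagger$. These are again polyhedra, since the length of a section is a piecewise affine function of $x'$. So the step can be repeated in any direction. If the original sets lie in $\{|x|\le R\}$, then so do all later ones.

It remains to choose the directions. Let $U=E_j\setminus B_j$ and $V=B_j\setminus E_j$, so that $|U|=|V|$. The section of $E_j^\dagger\setminus B_j$ on $\ell$ has length $(|U\cap\ell|-|V\cap\ell|)_+$. Hence for every $y\in\R e$,
\[
|E_j\setminus B_j|-|E_j^\dagger\setminus B_j|
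=\int_{e^\perp}\min(|U\cap\ell|,|V\cap\ell|)\,dx'
\ge|U\cap(V+y)|.
\]
As a function of $y\in\R^d$, the last quantity has integral $|U|^2$ and vanishes for $|y|>2R$. It is therefore at least $(4R)^{-d}|U|^2$ for some $y\ne0$. Choose $j$ with $|E_j\setminus B_j|$ largest, and $e$ parallel to such a $y$. No term of $s=\sum_k|E_k\setminus B_k|$ increases, and $s$ decreases by at least $(4R)^{-d}(s/3)^2$. Thus $2s<\delta$ after finitely many steps.
\end{proof}

\section{Reduction to small perturbations}

\begin{proposition}\label{prop:local}
There exists $\eta=\eta(d,\rho)>0$ such that $\cD(\bE)\ge c\Lambda(\bE)$ for every triple $\bE\in\cX$ of bounded sets with $\Lambda(\bE)\le\eta$.
\end{proposition}

This is proved in \S\S\ref{sec:sphere}--\ref{sec:end}. It implies Theorem~\ref{thm:twosided} by the continuity argument of \cite[\S4]{christ}, as follows.

Triples of polyhedra are dense in $\cX$: approximate each set by a finite union of cubes, and dilate slightly to restore its measure. Since $\cD$ and $\Lambda$ are continuous, it suffices to treat a triple $\bE$ of polyhedra, and we may assume that $\Lambda(\bE)>\eta$. Because $\Lambda(\bB)=0$, the path of Proposition~\ref{prop:path}, with $\delta$ small, contains a triple $\bE'$ with $\Lambda(\bE')=\eta$. Then
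\[
\cD(\bE)\ge\cD(\bE')\ge c\eta\ge c\eta\,C^{-1}\Lambda(\bE).
\]

\section{Reduction to the sphere}\label{sec:sphere}

Let $\sigma$ be surface measure on $S^{d-1}$, or counting measure if $d=1$. On the real Hilbert space $L^2(S^{d-1},\sigma)^3$, with norm $\norm{\cdot}$, define the bounded quadratic form
\[
\cQ(\bu)=\sum_{k=1}^3(r_ir_j)^{d-1}\iint_{\omega\cdot\omega'<\tau_k}u_i(\omega)u_j(\omega')\,d\sigma(\omega)\,d\sigma(\omega').
\]
Suppose that $\bE\in\cX$ and $\cL(\bE)=\eps^4$, where $\eps>0$ is sufficiently small in terms of $d$ and $\rho$. Define
\begin{equation}\label{eq:u}
h_k=f_k\one_{A_k(\eps)},\qquad u_k(\omega)=\int_0^\infty h_k(t\omega)\,dt.
\end{equation}
By Lemma~\ref{lem:mass},
\begin{equation}\label{eq:sizes}
\norm{f_k}_1\le C\eps^2,\qquad\norm{f_k-h_k}_1\le C\eps^3.
\end{equation}
The following adapts the expansion in \cite[\S6]{christ}. It needs no hypothesis on the location of $E_k\symdif B_k$.

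\begin{proposition}\label{prop:sphere}
In this situation,
\[
\tfrac\beta2\norm{\bu}^2\le\eps^4+C\eps^5
\qquad\text{and}\qquad
\cD(\bE)=\eps^4-\cQ(\bu)+O(\eps^5).
\]
\end{proposition}

\begin{proof}
Let $u_k^\pm(\omega)$ be the measure of $\{t>0:h_k(t\omega)=\pm1\}$, so that $u_k=u_k^+-u_k^-$. These two sets lie on opposite sides of $r_k$, whence
\[
\int_0^\infty|t-r_k|\,|h_k(t\omega)|\,dt\ge\tfrac12\big(u_k^+(\omega)^2+u_k^-(\omega)^2\big).
\]
By \eqref{eq:Kprime}, $|K_k(t)-K_k(r_k)|\,t^{d-1}\ge(\beta-C\eps)|t-r_k|$ for $|t-r_k|\le\eps$. Writing \eqref{eq:weighted} in polar coordinates gives
\[
\eps^4\ge\tfrac12(\beta-C\eps)\sum_k\big(\norm{u_k^+}_2^2+\norm{u_k^-}_2^2\big).
\]
This proves the first assertion. It also shows that $m_k=u_k^++u_k^-$ satisfies $\norm{m_k}_2\le C\eps^2$.

By \eqref{eq:trivial} and \eqref{eq:sizes}, $\cR(\mathbf f)=\cR(\mathbf h)+O(\eps^5)$. In view of \eqref{eq:expansion}, it remains to show that $\cR(\mathbf h)=\cQ(\bu)+O(\eps^5)$. Let $x=s\omega\in A_i(\eps)$ and $y=t\omega'\in A_j(\eps)$. Then $(st)^{d-1}=(r_ir_j)^{d-1}+O(\eps)$ and
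\[
|x+y|^2-r_k^2=2r_ir_j(\omega\cdot\omega'-\tau_k)+O(\eps).
\]
So outside a band $Z=\{(\omega,\omega'):|\omega\cdot\omega'-\tau_k|\le C\eps\}$ we have $h_k(-x-y)=0$, and $-x-y\in B_k$ exactly when $\omega\cdot\omega'<\tau_k$. Integrate in $s$ and $t$. Both $\cT(h_i,h_j,h_k)$ and the difference between $\cT(h_i,h_j,\one_{B_k})$ and the $k$-th term of $\cQ(\bu)$ are then bounded in absolute value by
\[
C\iint_Zm_i(\omega)m_j(\omega')\,d\sigma(\omega)\,d\sigma(\omega')+C\eps\norm{m_i}_1\norm{m_j}_1.
\]
Since $|\tau_k|\le1-c$, every section of $Z$ with $\omega$ or $\omega'$ fixed has measure at most $C\eps$; for $d=1$, $Z$ is empty. As $2m_im_j\le m_i^2+m_j^2$, the last display is at most $C\eps(\norm{m_i}_2^2+\norm{m_j}_2^2)\le C\eps^5$.
\end{proof}

\section{Spectral analysis by a sum of squares}\label{sec:spectral}

Let $\cN\subset L^2(S^{d-1})^3$ be the finite-dimensional space of triples $\bz$ of the form
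\begin{equation}\label{eq:N}
z_k(\omega)=b_k+v_k\cdot\omega+r_k\,\omega\cdot M\omega,
\end{equation}
where $b_k\in\R$, $v_1+v_2+v_3=0$, and $M$ is a symmetric matrix of trace zero. The constants correspond to changes of volume, and the other terms to the action of $G$.

\begin{proposition}\label{prop:gap}
There exists $\gamma=\gamma(d,\rho)\in(0,1)$ such that
\[
\cQ(\bu)\le(1-\gamma)\tfrac\beta2\norm{\bu}^2\qquad\text{for all }\bu\perp\cN.
\]
\end{proposition}

We use the following standard facts \cite[Chapter~2]{atkinsonhan}. Let $d\ge2$. The space $L^2(S^{d-1})$ has an orthonormal basis of real spherical harmonics. The Gegenbauer polynomials $P_{n,d}$ for $S^{d-1}$, normalized by $P_{n,d}(1)=1$, are given by the Rodrigues formula
\begin{equation}\label{eq:rodrigues}
(1-t^2)^{\frac{d-3}2}P_{n,d}(t)
=\Big(-\frac12\Big)^n\frac{\Gamma(\frac{d-1}2)}{\Gamma(n+\frac{d-1}2)}\,
\partial_t^n(1-t^2)^{n+\frac{d-3}2}.
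\end{equation}
For a spherical harmonic $Y$ of degree $n$ and a bounded measurable $\phi$, the Funk-Hecke formula states that
\begin{equation}\label{eq:funkhecke}
\int\phi(\omega\cdot\omega')Y(\omega')\,d\sigma(\omega')
=(d-1)\kappa\,Y(\omega)\int_{-1}^1\phi(t)P_{n,d}(t)(1-t^2)^{\frac{d-3}2}\,dt.
\end{equation}
Finally, for $|t|\le1$ and $|s|<1$,
\begin{equation}\label{eq:generating}
(1-2ts+s^2)^{-d/2}=\sum_{m\ge0}\binom{m+d-1}{m}P_{m,d+2}(t)\,s^m.
\end{equation}
For $d=1$ the basis consists of one function of degree $0$ and one of degree $1$.

\begin{lemma}\label{lem:squares}
Let $Y$ be a spherical harmonic of degree $n\ge1$ with $\norm{Y}_2=1$. Let $a\in\R^3$ and $\bu=(a_1Y,a_2Y,a_3Y)$. Then $\frac\beta2\norm{\bu}^2-\cQ(\bu)=\frac\beta2H_n(a)$, where
\begin{equation}\label{eq:squares}
H_n(a)=\sum_{l=0}^{n-1}p_l\,\Big|\sum_{j=1}^3a_j\zeta_j^{\,n-1-2l}\Big|^2.
\end{equation}
The weights $p_l$ depend only on $n$ and $d$, are positive, have sum $1$, and satisfy $2/d\le p_{l+1}/p_l\le d/2$ for $0\le l\le n-2$.
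\end{lemma}

\begin{proof}
Let $d\ge2$ and write $P=P_{n-1,d+2}$. Comparing \eqref{eq:rodrigues} for $(n,d)$ and for $(n-1,d+2)$ gives
\[
\partial_t\big[(1-t^2)^{\frac{d-1}2}P(t)\big]=-(d-1)(1-t^2)^{\frac{d-3}2}P_{n,d}(t).
\]
Hence by \eqref{eq:funkhecke} and \eqref{eq:beta},
\begin{equation}\label{eq:eigenvalue}
(r_ir_j)^{d-1}\int_{\omega\cdot\omega'<\tau_k}Y(\omega')\,d\sigma(\omega')=-\beta P(\tau_k)\,Y(\omega).
\end{equation}
Since $P(1)=1$, it follows that
\begin{equation}\label{eq:gram}
\tfrac\beta2\norm{\bu}^2-\cQ(\bu)=\tfrac\beta2\sum_{\mu,\nu=1}^3a_\mu a_\nu\,P\big(\re(\zeta_\mu\bar\zeta_\nu)\big).
\end{equation}

Write $(1-s)^{-d/2}=\sum_lq_ls^l$. Then $q_l>0$ and $q_{l+1}/q_l=(l+\frac d2)/(l+1)\in[1,\frac d2]$. For $t=\re\zeta$ with $|\zeta|=1$, the left side of \eqref{eq:generating} factors as $(1-s\zeta)^{-d/2}(1-s\bar\zeta)^{-d/2}$. The coefficient of $s^{n-1}$ gives
\[
P(\re\zeta)=\sum_{l=0}^{n-1}p_l\,\zeta^{n-1-2l},\qquad
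p_l=q_l\,q_{n-1-l}\Big/\binom{n+d-2}{n-1}.
\]
The bounds on $p_{l+1}/p_l$ follow, and $\zeta=1$ gives $\sum_lp_l=1$. Substitution in \eqref{eq:gram} yields \eqref{eq:squares}.

If $d=1$ then $n=1$, $\beta=1$, and the left side of \eqref{eq:eigenvalue} is $Y(-\omega)=-Y(\omega)$. So the same formulas hold with $P=1$ and $p_0=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Expand $\bu=\sum_Ya(Y)\,Y$ in an orthonormal basis of spherical harmonics, with $a(Y)\in\R^3$. Since $\bu\perp\cN$, degree $0$ does not occur. By \eqref{eq:eigenvalue}, $\cQ$ has no cross terms between distinct basis elements. So it suffices to prove $H_n(a)\ge c|a|^2$ for $a=a(Y)$, where $Y$ has degree $n\ge1$.

If $n=1$, orthogonality to $\cN$ forces $a_1=a_2=a_3$. Then $H_1(a)=(a_1+a_2+a_3)^2=3|a|^2$.

If $n=2$, it forces $a\perp r=(r_1,r_2,r_3)$. Thus $a'=a-(a_3/r_3)r$ satisfies $a'_3=0$ and $|a'|\ge|a|$. By \eqref{eq:triangle},
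\[
H_2(a)=\Big|\sum_ja_j\zeta_j\Big|^2=|a_1'\zeta_1+a_2'\zeta_2|^2\ge(1-|\tau_3|)|a'|^2\ge c|a|^2.
\]

If $n\ge3$, put $w_l=\sum_ja_j\zeta_j^{n-1-2l}$. The vector $(a_j\zeta_j^{n-1-2l})_j$ has length $|a|$, and the Vandermonde matrix with nodes $\zeta_1^{-2},\zeta_2^{-2},\zeta_3^{-2}$ maps it to $(w_l,w_{l+1},w_{l+2})$. This matrix is independent of $n$ and $l$. Its entries have modulus $1$, and its determinant has modulus $\prod_k2(1-\tau_k^2)^{1/2}\ge c$. Therefore
\[
|w_l|^2+|w_{l+1}|^2+|w_{l+2}|^2\ge c|a|^2.
\]
Partition $\{0,\dots,n-1\}$ into blocks $J$ of three, four, or five consecutive integers. Within a block the weights differ by a factor of at most $(d/2)^4$, so $\sum_{l\in J}p_l|w_l|^2\ge c|a|^2\sum_{l\in J}p_l$. Summing over the blocks gives $H_n(a)\ge c|a|^2$.
\end{proof}

\section{Balancing by minimization}

\begin{lemma}\label{lem:attained}
If $\bE\in\cX$ is a triple of bounded sets and $\Lambda(\bE)<\cT(\bB)$, then the infimum defining $\Lambda(\bE)$ is attained.
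\end{lemma}

\begin{proof}
The function $g\mapsto\cL(g\bE)$ is continuous, so it suffices to show that a minimizing sequence is bounded. If $\norm{\psi}\to\infty$ along a subsequence, then the least singular value of $\psi$ tends to $0$, and each $g_kE_k$ lies in a slab whose width tends to $0$. If $\psi$ stays bounded and some $|v_k|\to\infty$ along a subsequence, then $g_kE_k$ leaves every compact set. In both cases $\int_{g_kE_k}K_k\to0$ for some $k$. The $k$-th term of $\cL(g\bE)$ then tends to $\int_{B_k}K_k=\cT(\bB)$. The other terms are nonnegative, which contradicts $\Lambda(\bE)<\cT(\bB)$.
\end{proof}

Let $\Pi$ be the orthogonal projection onto $\cN$.

\begin{lemma}\label{lem:balanced}
Let $\bE\in\cX$ be a triple of bounded sets with $\cL(\bE)=\Lambda(\bE)=\eps^4$, where $0<\eps\le\rho/2$. Then the triple $\bu$ defined by \eqref{eq:u} satisfies $\norm{\Pi\bu}\le C\eps^3$.
\end{lemma}

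\begin{proof}
Let $\bz\in\cN$ have norm $1$. The three terms in \eqref{eq:N} are mutually orthogonal, so $b_k$, $v_k$, and $M$ are $O(1)$. For each $s\in\R$ the maps $x\mapsto e^{sM}x+sv_k$ form an element of $G$. Since $\bE$ minimizes $\cL$ on its orbit, the function
\[
s\mapsto\sum_k\int_{E_k}K_k(e^{sM}x+sv_k)\,dx
\]
has a maximum at $s=0$. The same is true with $\bB$ in place of $\bE$, because $\cL\ge0=\cL(\bB)$. As $K_k$ is Lipschitz and differentiable almost everywhere, we may differentiate under the integral sign at $s=0$. Subtracting the two resulting identities and using $\int f_k=0$, we obtain
\[
\sum_k\int f_k\varphi_k=0,\qquad
\varphi_k(x)=\nabla K_k(x)\cdot(Mx+v_k)-\beta r_k^{1-d}b_k.
\]
By Lemma~\ref{lem:kernel}, $\norm{\varphi_k}_\infty\le C$, and $t^{d-1}\varphi_k(t\omega)=-\beta z_k(\omega)+O(\eps)$ for $|t-r_k|\le\eps$. Split $f_k=h_k+(f_k-h_k)$ and use polar coordinates for the first part. This gives
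\[
\beta\,|\langle\bu,\bz\rangle|\le C\sum_k\big(\eps\norm{h_k}_1+\norm{f_k-h_k}_1\big)\le C\eps^3
\]
by \eqref{eq:sizes}.
\end{proof}

\section{Conclusion of the proof}\label{sec:end}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Take $\eta$ small. By Lemma~\ref{lem:attained} and the invariance of $\cD$ and $\Lambda$, we may assume that $\cL(\bE)=\Lambda(\bE)=\eps^4\le\eta$. If $\eps=0$, then $\bE=\bB$ by Lemma~\ref{lem:mass} and there is nothing to prove. Otherwise define $\bu$ by \eqref{eq:u}. Proposition~\ref{prop:sphere} and Lemma~\ref{lem:balanced} give $\norm{\bu}\le C\eps^2$ and $\norm{\Pi\bu}\le C\eps^3$. Hence by Proposition~\ref{prop:gap},
\[
\cQ(\bu)\le\cQ(\bu-\Pi\bu)+C\eps^5\le(1-\gamma)\tfrac\beta2\norm{\bu}^2+C\eps^5.
\]
The two assertions of Proposition~\ref{prop:sphere} now yield
\[
\cD(\bE)\ge\eps^4-(1-\gamma)\eps^4-C\eps^5\ge\tfrac\gamma2\,\eps^4=\tfrac\gamma2\,\Lambda(\bE),
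\]
provided that $\eta$ is sufficiently small in terms of $d$ and $\rho$.
\end{proof}

This establishes Theorem~\ref{thm:twosided}, and therefore Theorem~\ref{thm:main}.

\end{document}
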